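\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\pa}{\partial}

\begin{document}

\title{Axion Photon Duality in Four Dimensions and the External Fields that Admit It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous duality between the axion and the photon is known for a static magnetic field of fixed direction, and for waves that carry no momentum along that field. We remove these restrictions and find all external fields in which the linearized equations have a local, gauge invariant, first order symmetry exchanging the two particles. For a massless axion the symmetry exists if and only if the dual field strength is a scalar function times a Killing--Yano tensor. This gives six families, which include linearly polarized pulses and all spherically symmetric electric fields. For a massive axion the scalar function must be constant. The conserved current is obtained, and the massless system is reduced exactly to two uncoupled scalar equations. As consequences we give, to all orders in the coupling, the Primakoff cross section of a spherical charge distribution and the amplitudes for a magnetic slab at any angle of incidence. The latter obey a sum rule fixed by the magnetic energy of the slab.
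\end{abstract}

\maketitle

\section{Introduction}

The axion \cite{axion} couples to $\mathbf E\cdot\mathbf B$, and therefore mixes with the photon in an external electromagnetic field. Mixing in a magnetic field underlies many laboratory searches \cite{mixing}. Mixing in the electric field of a charge is the Primakoff effect \cite{Primakoff}.

Guendelman \cite{G1} found that a massless axion and a photon moving along $z$ through a static field $B(z)\hat{\mathbf x}$ can be rotated continuously into each other. From this duality he obtained a conserved current, an analogy with scalar QED to first order in the field, and the constraint $|R|^2+|T|^2=1$ on reflected and transmitted waves. The duality was later extended to both coordinates transverse to the field \cite{G2} and to equal axion and photon masses \cite{GSCZ}. The analogy is exact if the seagull term of scalar QED is omitted \cite{G3}. For a massive axion, Adler et al.\ \cite{Adler} solved the piecewise constant field at normal incidence to all orders.

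In these works the external field is static, magnetic and of fixed direction, and the waves do not depend on the coordinate along it. The Gauss law is then trivial and the photon behaves as a second scalar field. It is not clear from them whether the duality belongs to the four dimensional theory or only to this reduction.

We show that it belongs to the four dimensional theory, and we give a necessary and sufficient condition on the external field and the axion mass for it to exist. No symmetry is assumed for either the waves or the external field.

The condition involves Killing--Yano tensors \cite{Yano}. For \emph{free} fields it is well known that such tensors, and their conformal generalization, map scalar solutions to Maxwell solutions and back. These maps are the Debye potentials and Penrose's spin raising and lowering \cite{Debye}, and we borrow them here. The new question is which of them survive the mixing. An analogous question for the Dirac operator in an external field is treated in Ref.~\cite{Dirac}. Axion photon perturbations of uniform fields and of charged black holes were studied mode by mode in Ref.~\cite{Boskovic}.

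\section{Action and Equations of Motion}

We use the metric $\eta={\rm diag}(1,-1,-1,-1)$, with $\Box=\pa_\mu\pa^\mu$ and $\epsilon^{0123}=-1$. The interaction is $g\phi\,\mathbf E\cdot\mathbf B$. Let $\bar F_{\mu\nu}$ be a smooth external field maintained by prescribed currents. It is compatible with a vanishing axion background precisely when $\bar{\mathbf E}\cdot\bar{\mathbf B}=0$, which we assume throughout. Define
\begin{equation}
G^{\mu\nu}=\frac g2\,\epsilon^{\mu\nu\alpha\beta}\bar F_{\alpha\beta},
\qquad \pa_\mu G^{\mu\nu}=0 .
\label{G}
\end{equation}
The second equation is the Bianchi identity. The condition $\bar{\mathbf E}\cdot\bar{\mathbf B}=0$ says that at each point $G$ is the exterior product of two vectors.

The quadratic action for the axion $\phi$ and the photon perturbation $A_\mu$, with field strength $F_{\mu\nu}$, is $S=\int d^4x\,\mathcal L$, where
\begin{equation}
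\mathcal L=-\frac14F_{\mu\nu}F^{\mu\nu}+\frac12\pa_\mu\phi\,\pa^\mu\phi-\frac12m^2\phi^2+\frac12\phi\,G^{\mu\nu}F_{\mu\nu}.
\end{equation}
Its equations of motion are
\begin{align}
(\Box+m^2)\phi&=\tfrac12G^{\mu\nu}F_{\mu\nu},\label{ax}\\
\pa_\mu F^{\mu\nu}&=J^\nu\equiv G^{\mu\nu}\pa_\mu\phi .\label{ph}
\end{align}
Equation (\ref{ph}) includes the Gauss law. It can be written $\pa_\mu H^{\mu\nu}=0$, with $H=F-\phi G$. Together with $\pa_{[\rho}F_{\mu\nu]}=0$ it implies
\begin{equation}
\Box F_{\mu\nu}=\pa_\mu J_\nu-\pa_\nu J_\mu .
\label{boxF}
\end{equation}

\section{The Duality Symmetry and its Conserved Current}

The rotation of Ref.~\cite{G1} sends $\phi$ into a gauge fixed potential. Its time derivative is gauge invariant: it sends $\phi$ into $E_x$ and the potential into $\pa_t\phi$. We therefore consider all transformations of the form
\begin{equation}
\phi'=\tfrac12K^{\mu\nu}F_{\mu\nu}+h\phi,\qquad
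A'^\nu=M^{\mu\nu}\pa_\mu\phi+v^\nu\phi .
\label{ansatz}
\end{equation}
Here $K,M,v,h$ are arbitrary smooth real functions of space and time, with $K$ antisymmetric and nowhere zero. We call (\ref{ansatz}) a \emph{duality} if it maps every local solution of (\ref{ax}), (\ref{ph}) to a solution.

Our main result is the following. \emph{In a connected region where $G\neq0$, a duality with a given $K$ exists if and only if both of these conditions hold:}

1. \emph{$G^{\mu\nu}=fK^{\mu\nu}$ for some function $f$, and $K$ is a Killing--Yano tensor, which means that $C_{\rho\mu\nu}=\pa_\rho K_{\mu\nu}$ is totally antisymmetric.}

2. \emph{Either $m=0$ or $f$ is constant.}

\noindent\emph{Up to a gauge transformation, the duality is then}
\begin{equation}
D:\qquad \phi'=\frac12K^{\mu\nu}F_{\mu\nu}-\frac{m^2}{f}\,\phi,\qquad A'^\nu=K^{\mu\nu}\pa_\mu\phi .
\label{D}
\end{equation}

We prove sufficiency here and necessity in the next section. Write
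\begin{equation}
u=\tfrac12K^{\mu\nu}F_{\mu\nu},\qquad X^\nu=K^{\mu\nu}\pa_\mu\phi,\qquad Q\phi=K^{\mu\nu}\pa_\mu X_\nu ,
\label{defs}
\end{equation}
so that $J^\nu=fX^\nu$. Condition 1 gives $\pa_\mu K^{\mu\nu}=0$, and then (\ref{G}) gives
\begin{equation}
K^{\mu\nu}\pa_\mu f=0 .
\label{Kf}
\end{equation}
The tensor $C$ is constant, because $\pa_\sigma C_{\rho\mu\nu}$ is symmetric in $\sigma\rho$ and antisymmetric in $\rho\mu$.

The axion equation reads $\Box\phi=f\phi'$. Since $\pa_\nu X^\nu=0$ and $C^{\rho\mu\nu}\pa_\rho\pa_\mu\phi=0$, we find
\begin{equation}
\pa_\mu F'^{\mu\nu}=\Box X^\nu=K^{\mu\nu}\pa_\mu\Box\phi=G^{\mu\nu}\pa_\mu\phi' ,
\label{boxX}
\end{equation}
which is (\ref{ph}) for the transformed fields. Next, $C^{\rho\mu\nu}\pa_\rho F_{\mu\nu}=0$ by the Bianchi identity, so (\ref{boxF}) and (\ref{Kf}) give
\begin{equation}
\Box u=K^{\mu\nu}\pa_\mu(fX_\nu)=fQ\phi .
\label{boxu}
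\end{equation}
By condition 2 the coefficient $m^2/f$ is constant. Therefore
\begin{equation}
(\Box+m^2)\phi'=fQ\phi+m^2u-\frac{m^2}{f}\,fu=\tfrac12G^{\mu\nu}F'_{\mu\nu},
\end{equation}
which is (\ref{ax}). This proves sufficiency.

For $m=0$ the calculation also holds where $f$ or $K$ vanishes. If the photon is given a Proca mass $m_\gamma$, it goes through with $\Box\to\Box+m_\gamma^2$ and $m^2\to m^2-m_\gamma^2$. Equal masses thus behave like zero masses.

The backgrounds can be listed explicitly. Since $C$ is constant, the Hodge dual of $K$ is $N+x\wedge b$, with a constant two-form $N$ and a constant vector $b$. The condition $\bar{\mathbf E}\cdot\bar{\mathbf B}=0$ becomes $N\wedge N=0$ and $N\wedge b=0$. If $b=0$, then $N=dy^1\wedge dy^2$ for two linear functions $y^1,y^2$. If $b\ne0$, then $N=c\wedge b$ for a constant $c$, and a shift of origin removes it. In that case we take $y^1=\frac12x\cdot x$ and $y^2=b\cdot x$. Using the Bianchi identity, condition 1 is locally equivalent to
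\begin{equation}
\bar F=\mathcal F(y^1,y^2)\,dy^1\wedge dy^2 ,
\end{equation}
where $\mathcal F\propto f$ is an arbitrary function of two variables. Up to Poincar\'e transformations there are six families:
\begin{center}
\begin{tabular}{ll}
\hline
$b=0$, $N$ magnetic\qquad\mbox{} & $\bar{\mathbf B}=B(y,z)\,\hat{\mathbf x}$\\
$b=0$, $N$ electric & $\bar{\mathbf E}=E(t,x)\,\hat{\mathbf x}$\\
$b=0$, $N$ null & $\bar F=\mathcal F(t-z,x)\,d(t-z)\wedge dx$\\
$b$ timelike & $\bar{\mathbf E}=E(t,r)\,\hat{\mathbf r}$\\
$b$ spacelike & $\bar F=\mathcal F(t^2-r^2,z)\,d(t^2-r^2)\wedge dz$\\
$b$ null & $\bar F=\mathcal F(t^2-r^2,t-z)\,d(t^2-r^2)\wedge d(t-z)$\\
\hline
\end{tabular}
\end{center}
The third family contains every linearly polarized plane pulse, and the fourth contains the Coulomb field. For $m\neq0$ there remain the uniform fields and the fields $\bar F\propto x\wedge b$ of a uniform four-current. An example of the latter is the interior of a uniformly charged ball.

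The duality of Refs.~\cite{G1,G2,GSCZ} lies in the first family, with $K^{01}=1$ and waves independent of $x$. Writing $E_x=\pa_tA$ as in Ref.~\cite{G1}, Eq.~(\ref{D}) becomes $\phi'=\pa_tA$, $A'=-\pa_t\phi$. This is the time derivative of the $O(2)$ generator.

To obtain a conservation law, let $\zeta$ be a Killing vector that preserves $G$. Every family has such vectors: translations that fix $y^1,y^2$ if $b=0$, and Lorentz transformations that fix $b$ otherwise. For a solution $\Phi=(\phi,A)$, the Noether current of $\zeta$ is
\begin{equation}
\Theta^\mu[\Phi]=\pa^\mu\phi\;\zeta^\sigma\pa_\sigma\phi-H^{\mu\rho}\zeta^\sigma F_{\sigma\rho}-\zeta^\mu\mathcal L .
\end{equation}
Because $\Phi+\varepsilon D\Phi$ is a solution for every $\varepsilon$, the current
\begin{equation}
j^\mu=\frac12\,\frac{d}{d\varepsilon}\Theta^\mu[\Phi+\varepsilon D\Phi]\Big|_{\varepsilon=0}
\label{j}
\end{equation}
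satisfies $\pa_\mu j^\mu=0$. It is local and gauge invariant. Its meaning is given in Sec.~\ref{scalar}.

\section{Necessity of the Conditions}

Suppose that (\ref{ansatz}) is a duality. Then
\begin{equation}
\mathcal E^\nu=\Box A'^\nu-\pa^\nu\pa_\mu A'^\mu-G^{\mu\nu}\pa_\mu\phi',\qquad
\mathcal E=(\Box+m^2)\phi'-G^{\mu\nu}\pa_\mu A'_\nu
\end{equation}
vanish on all solutions. We evaluate them at an arbitrary point, taken as the origin.

Test solutions are constructed as follows. Let $(\phi_0,F_0)$ solve the free massless equations, with $\phi_0$ and $F_0$ homogeneous polynomials of degrees $n\ge1$ and $n-1$. At $t=0$ give $\phi$, $\pa_t\phi$, $F_{ij}$ and $H_{0i}$ their values in this free solution. These data obey both Maxwell constraints, and the linear hyperbolic evolution equations have a smooth local solution. When its Taylor coefficients are computed from the equations, the terms with $G$ and $m$ contribute only at higher degree. Hence
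\begin{equation}
\phi=\phi_0+O(|x|^{n+1}),\qquad F=F_0+O(|x|^{n}).
\end{equation}
Below, $k$ is any null vector, $e\cdot k=0$, and $G(k,e)=G^{\alpha\beta}k_\alpha e_\beta$.

\emph{Step 1: $M$ is antisymmetric.} Take $\phi_0=(k\cdot x)^3/6$ and $F_0=0$. Then $\mathcal E^\nu=-k^\nu M^{\alpha\beta}k_\alpha k_\beta$. A quadratic form that vanishes on the light cone is a multiple of the metric, so $M^{(\mu\nu)}=\sigma\eta^{\mu\nu}$. The gauge transformation $A'_\nu\to A'_\nu-\pa_\nu(\sigma\phi)$ removes this part and only redefines $v$. Third derivatives of $\phi$ now enter $\mathcal E^\nu$ only through $M^{\mu\nu}\pa_\mu\Box\phi$, which we eliminate with (\ref{ax}).

\emph{Step 2: $M=K=G/f$.} Take $\phi_0=0$ and $F_0=(k\wedge e)\,k\cdot x$. Then $\mathcal E^\nu=0$ reads
\begin{equation}
G(k,e)\,M^{\mu\nu}k_\mu=K(k,e)\,G^{\mu\nu}k_\mu .
\label{prop}
\end{equation}
Call $k$ generic if it is not one of the principal null directions of $G$, of which there are at most two. For generic $k$ some $e$ has $G(k,e)\neq0$, so $M^{\mu\nu}k_\mu=\lambda(k)G^{\mu\nu}k_\mu$.

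Antisymmetry of $M$ and $G$ gives $[\lambda(k)-\lambda(l)]\,G(k,l)=0$ for generic $k,l$. Given two generic vectors, we can choose $l$ so that $G(k,l)\ne0$ for both. Thus $\lambda$ is independent of $k$, and $M=\lambda G$.

Equation (\ref{prop}) now says that every generic null vector is an eigenvector of $K-\lambda G$. This matrix is then a multiple of the identity, and being antisymmetric it vanishes. We put $f=1/\lambda$.

\emph{Step 3: $K$ is a conformal Killing--Yano tensor.} Take $\phi_0=(k\cdot x)^2/2$ and $F_0=0$. Then $\mathcal E^\nu=0$ reads
\begin{equation}
k^\rho k^\mu\pa_\rho K_{\mu\nu}=-k_\nu\,\xi\cdot k,\qquad
\xi^\mu\equiv-\tfrac12(\pa_\sigma K^{\mu\sigma}+v^\mu).
\end{equation}
Off the light cone the two sides differ by $k^2$ times a vector. Contraction with $k^\nu$ shows that this vector is $\xi_\nu$. Therefore
\begin{equation}
\pa_\rho K_{\mu\nu}+\pa_\mu K_{\rho\nu}=2\eta_{\rho\mu}\xi_\nu-\eta_{\rho\nu}\xi_\mu-\eta_{\mu\nu}\xi_\rho .
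\label{CKY}
\end{equation}
Equivalently, for some totally antisymmetric $C$,
\begin{equation}
\pa_\rho K_{\mu\nu}=C_{\rho\mu\nu}+\eta_{\rho\mu}\xi_\nu-\eta_{\rho\nu}\xi_\mu .
\label{CKY2}
\end{equation}
The trace is $\pa^\mu K_{\mu\nu}=3\xi_\nu$, so $v=\xi$ and $\pa\cdot\xi=0$. Applying $\pa^\nu$ to (\ref{CKY}) gives $\pa_{(\rho}\xi_{\mu)}=0$. Thus $\xi$ is a Killing vector, and is at most linear in $x$. Applying $\pa^\rho$ to (\ref{CKY}) then gives $\Box K_{\mu\nu}=0$. Finally, (\ref{G}) becomes
\begin{equation}
K^{\mu\nu}\pa_\mu f=-3f\xi^\nu .
\label{Kf2}
\end{equation}

\emph{Step 4: the remaining terms.} We now have $A'^\nu=X^\nu+\xi^\nu\phi$. The relations of Step 3 give
\begin{align}
\pa\cdot A'&=-2\,\xi\cdot\pa\phi,\nonumber\\
\Box A'^\nu&=K^{\mu\nu}\pa_\mu\Box\phi+3\xi^\nu\Box\phi-2\pa^\nu(\xi\cdot\pa\phi).
\end{align}
Hence
\begin{equation}
\mathcal E^\nu=\pa_\mu\big[K^{\mu\nu}(\Box\phi-f\phi')\big]=-\pa_\mu\big[K^{\mu\nu}(m^2+fh)\phi\big].
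\end{equation}
In the same way, (\ref{boxF}), (\ref{CKY2}) and (\ref{Kf2}) give
\begin{align}
\Box u&=2\,\xi\cdot J+K^{\mu\nu}\pa_\mu J_\nu=fQ\phi-f\,\xi\cdot X,\nonumber\\
G^{\mu\nu}\pa_\mu A'_\nu&=fQ\phi+f\,\xi\cdot X+\phi\,G^{\mu\nu}\pa_\mu\xi_\nu ,
\end{align}
so that
\begin{equation}
\mathcal E=(m^2+fh)u+2(\pa^\mu h-G^{\mu\nu}\xi_\nu)\pa_\mu\phi+(\Box h-G^{\mu\nu}\pa_\mu\xi_\nu)\phi .
\end{equation}
Taking for $\phi_0$ an arbitrary linear function, with $F_0=0$, we obtain
\begin{equation}
h=-\frac{m^2}{f},\qquad \pa^\mu h=G^{\mu\nu}\xi_\nu .
\label{h}
\end{equation}
It remains to show that $\xi=0$, and that $f$ is constant if $m\neq0$.

\emph{Step 5: the case $m=0$.} Here $h=0$, so $K^{\mu\nu}\xi_\nu=0$. Contracting (\ref{Kf2}) with $\xi_\nu$ gives $\xi\cdot\xi=0$ throughout the region. Differentiating this twice shows that the range of the constant antisymmetric matrix $\pa_\rho\xi_\nu$ is totally null. In Minkowski space such a subspace has dimension at most one, while an antisymmetric matrix has even rank. Hence $\xi$ is constant. Contracting (\ref{CKY}) with $\xi^\nu$ now gives $0=-2\xi_\rho\xi_\mu$, so $\xi=0$.

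\emph{Step 6: the case $m\neq0$.} Suppose that $\pa h\neq0$ on an open set. Equations (\ref{Kf2}) and (\ref{h}) give $G^{\mu\nu}\pa_\nu h=3m^2\xi^\mu$. Regarding $G$ as a linear map, we therefore have
\begin{equation}
G^2\,\pa h=3m^2\,\pa h .
\end{equation}
Write $G=p\wedge p'$, and let $\Pi$ be the plane spanned by $p$ and $p'$. By (\ref{h}), $\pa h$ lies in $\Pi$. On $\Pi$ the map $G^2$ is multiplication by
\begin{equation}
(p\cdot p')^2-p^2p'^2=-\tfrac12G_{\alpha\beta}G^{\alpha\beta}.
\end{equation}
This number must equal $3m^2$. It follows that the metric on $\Pi$ is nondegenerate, and that $s\equiv\frac12K_{\alpha\beta}K^{\alpha\beta}=-3m^2/f^2$. Differentiation gives $\pa s=6\,\pa h/f$.

On the other hand, any $w\in\Pi$ has $w\wedge K=0$. Then (\ref{CKY2}) and (\ref{h}) give
\begin{equation}
w\cdot\pa s=2w_\rho K^{\rho\beta}\xi_\beta=2\,w\cdot\pa h/f .
\end{equation}
Comparing the two expressions, $w\cdot\pa h=0$ for all $w\in\Pi$. Since $\pa h\in\Pi$ and $\Pi$ is nondegenerate, $\pa h=0$, a contradiction. So $h$ and $f$ are constant, and (\ref{Kf2}) gives $\xi=0$.

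In both cases (\ref{CKY2}) reduces to the Killing--Yano equation and (\ref{ansatz}) reduces to (\ref{D}). This completes the proof. Note that a radial \emph{magnetic} field is excluded although a radial electric field is allowed. For the magnetic one, $G$ is proportional to a solution of (\ref{CKY}) with $\xi\neq0$.

\section{The Exact Scalar Analogy and the Scattering Amplitudes}
\label{scalar}

Let $m=0$ and take any of the six families. By (\ref{ax}) and (\ref{boxu}), the gauge invariant fields $\phi$ and $u$ obey the closed system
\begin{equation}
\Box\phi=fu,\qquad \Box u=fQ\phi .
\end{equation}
The operator $Q$ commutes with $f$ by (\ref{Kf}), and with $\Box$ because $C$ is constant and antisymmetric. On an eigenspace $Q=\kappa^2\neq0$, the combinations $\Psi_\pm=\frac12(\phi\pm u/\kappa)$ satisfy
\begin{equation}
(\Box\mp\kappa f)\Psi_\pm=0 .
\label{scalareq}
\end{equation}
Conversely, (\ref{defs}) and (\ref{boxX}) show that any solutions of (\ref{scalareq}) in this eigenspace give solutions of the full system, Gauss law included:
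\begin{equation}
\Phi_\pm=\big(\Psi_\pm,\ \pm\kappa^{-1}K^{\mu\nu}\pa_\mu\Psi_\pm\big),\qquad D\Phi_\pm=\pm\kappa\Phi_\pm .
\label{modes}
\end{equation}
The remainder $\Phi-\Phi_+-\Phi_-$ has $\phi=u=0$. It is a free electromagnetic wave that does not feel the background.

For real $\kappa$ and a real solution $\Phi_++\Phi_-$, the current (\ref{j}) equals $\kappa(\Theta^\mu[\Phi_+]-\Theta^\mu[\Phi_-])$. In a static background, with $\zeta=\pa_t$, it measures the difference between the energy currents of the two states. On modes of positive frequency the finite transformation $\Phi_\pm\to e^{\pm i\theta}\Phi_\pm$ rotates the pair $(\phi,iu/\kappa)$ through the angle $\theta$. This is the $O(2)$ of Ref.~\cite{G1}, where $\kappa$ is just the frequency. We now apply (\ref{scalareq}) to two problems outside that setting.

\emph{A spherical charge distribution.} For $\bar{\mathbf E}=E(r)\hat{\mathbf r}$ we have $K^{ij}=-\epsilon_{ijk}x^k$, $f=gE/r$ and $u=\mathbf x\cdot\mathbf B$. The operator $Q=-(\mathbf x\times\nabla)^2$ is the squared angular momentum, so $\kappa^2=l(l+1)$. With $\Psi_\pm=e^{-i\omega t}Y_{lm}\,\psi_\pm(r)/r$, Eq.~(\ref{scalareq}) becomes
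\begin{equation}
-\psi_\pm''+\Big[\frac{l(l+1)}{r^2}\mp\sqrt{l(l+1)}\,\frac{gE(r)}{r}\Big]\psi_\pm=\omega^2\psi_\pm .
\label{radial}
\end{equation}
Take a smooth field that vanishes beyond some radius, and let $\delta_l^\pm$ be the phase shifts of (\ref{radial}).

The photon part of (\ref{modes}) is the magnetic multipole $\mathbf A=\mp\kappa^{-1}\mathbf x\times\nabla\Psi_\pm$. It carries the same flux as the axion part, because $\int d\Omega\,|\mathbf x\times\nabla Y_{lm}|^2=\kappa^2$. An incoming axion is the average of the two incoming states. Its conversion amplitude in the $l$th wave is therefore $\frac12(e^{2i\delta_l^+}-e^{2i\delta_l^-})$, up to a phase. The $s$ wave has $J^\nu=0$ and does not convert. The Primakoff cross section, to all orders in $gE$, is
\begin{equation}
\sigma_{a\to\gamma}=\frac{\pi}{\omega^2}\sum_{l\ge1}(2l+1)\sin^2(\delta_l^+-\delta_l^-).
\label{sigma}
\end{equation}
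As a check, put $gE=\Lambda/r^2$ in the first Born approximation. Then $\delta_l^\pm=\pm\omega\Lambda/2\kappa$, and the $l$th term of (\ref{sigma}) is $\pi\Lambda^2(2l+1)/[l(l+1)]$. The sum has the familiar logarithmic divergence of the unscreened Primakoff process \cite{Primakoff}.

\emph{A magnetic slab at oblique incidence.} Let $\bar{\mathbf B}=B(z)\hat{\mathbf x}$, with $B$ smooth and of compact support. Then $f=gB$, $u=E_x$ and $Q=\pa_x^2-\pa_t^2$. For a wave of frequency $\omega$ incident along a unit vector $\mathbf n$ with $n_z>0$, we have $\kappa=\omega\sqrt{1-n_x^2}$. Writing $k=\omega n_z$, Eq.~(\ref{scalareq}) becomes
\begin{equation}
\Psi_\pm''+(k^2\pm kU)\Psi_\pm=0,\qquad U(z)=\frac{\sqrt{1-n_x^2}}{n_z}\,gB(z).
\label{slab}
\end{equation}
Oblique incidence is thus exactly equivalent to normal incidence with a rescaled field and frequency.

Let $T_\pm$ and $R_\pm$ be the transmission and reflection amplitudes of (\ref{slab}), so that $|R_\pm|^2+|T_\pm|^2=1$. The photon part of (\ref{modes}) is $\mp i\Psi_\pm$ times the unit polarization vector $(n_x,1,0,0)/\sqrt{1-n_x^2}$, which is the same for incident and scattered waves. The probabilities for an axion to emerge as a transmitted or a reflected photon are therefore
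\begin{equation}
P^{T}_{a\to\gamma}=\tfrac14|T_+-T_-|^2,\qquad P^{R}_{a\to\gamma}=\tfrac14|R_+-R_-|^2 .
\end{equation}

There is a further constraint, which relates different frequencies. Consider $\Psi''+k(k+U)\Psi=0$ for all real $k\neq0$. Its transmission amplitude is $T(k)=T_+(k)$ for $k>0$, and by complex conjugation it is $T_-(|k|)^*$ for $k<0$. Put
\begin{equation}
\alpha=\frac12\int_{-\infty}^zU\,dz',\qquad
\chi_1=e^{-i\alpha}\Big(\Psi+\frac{\Psi'}{ik}\Big),\qquad
\chi_2=e^{i\alpha}\Big(\Psi-\frac{\Psi'}{ik}\Big).
\end{equation}
Differentiation gives
\begin{equation}
\chi_1'=ik\chi_1+q\chi_2,\qquad \chi_2'=-ik\chi_2+q^*\chi_1,\qquad q=\tfrac i2\,Ue^{-2i\alpha}.
\label{ZS}
\end{equation}
This is the self-adjoint Zakharov--Shabat system, with a potential $q$ independent of $k$. Outside the slab $\alpha$ is constant, so the substitution does not change $|T|$.

For (\ref{ZS}) with smooth $q$ of compact support, the standard first trace identity \cite{ZS} states that
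\begin{equation}
\int_{-\infty}^{\infty}dk\,\ln\frac1{|T(k)|^2}=\pi\int dz\,|q|^2 .
\end{equation}
(Equations of the type (\ref{slab}) and their trace formulas are also studied directly in Ref.~\cite{Jaulent}.) In our variables the identity reads
\begin{equation}
\int_0^\infty d\omega\,\ln\frac{1}{|T_+T_-|^2}=\frac{\pi g^2}{4}\,\frac{1-n_x^2}{n_z^3}\int dz\,B^2(z).
\label{sum}
\end{equation}
The integrand on the left contains all orders in $g$, while the right side depends on the profile only through the magnetic energy per unit area.

The probability that an incident axion is reflected, as either particle, is $P^R=\frac12(|R_+|^2+|R_-|^2)$. Since $|R|^2\le-\ln(1-|R|^2)$, Eq.~(\ref{sum}) implies
\begin{equation}
\int_0^\infty d\omega\,P^R(\omega)\le\frac{\pi g^2}{8}\,\frac{1-n_x^2}{n_z^3}\int dz\,B^2(z).
\end{equation}
The constant is optimal, because (\ref{ZS}) gives $R_\pm\to0$ uniformly in $k$ as $g\to0$. Equation (\ref{sum}) also shows that no nonzero slab of this kind is reflectionless at all frequencies.

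\section{Conclusions}

Axion photon duality is a symmetry of the full linearized equations in four dimensions, generated by a Killing--Yano tensor proportional to the dual external field. For a massless axion it exists in exactly six families of backgrounds, each depending on a free function of two variables. For a massive axion it exists only when that function is constant. The previously known duality is the restriction of one family to waves with no momentum along the field.

In all six families the massless problem reduces to the scalar equations (\ref{scalareq}) and a free photon polarization. This gives the cross section (\ref{sigma}) and the sum rule (\ref{sum}) with no expansion in the coupling and no eikonal approximation.

The necessity proof covers transformations of the form (\ref{ansatz}). Symmetries of higher derivative order, and those in which $A'$ also contains the photon field strength or $\phi'$ also contains derivatives of $\phi$, are not classified here.

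\end{document}
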